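\documentclass{article}
\usepackage[margin=1.4in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZFC}{\textup{\textsf{ZFC}}}
\newcommand{\GCH}{\textup{\textsf{GCH}}}
\newcommand{\UWISS}{\textup{\textsf{UWISS}}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Ult}{Ult}
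\DeclareMathOperator{\dom}{dom}

\title{Weak Indestructibility by Minimizing One Ordinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holland proved that a proper class of strong cardinals reflecting strongs is equiconsistent with a proper class of strong cardinals together with weak indestructibility for all small degrees of strength. We give a simpler proof. Each stage of our forcing minimizes a single ordinal, and direct limits are taken only at strong cardinals. The forcing argument needs no \GCH{} in the ground model, no gap forcing theorem, and no auxiliary collapses. The converse is a shortened form of the known core model argument.
\end{abstract}

\tableofcontents

\section{Introduction}

Any large cardinal can be collapsed, so an indestructibility theorem has to restrict the posets it allows. Laver \cite{Laver} made a supercompact $\kappa$ indestructible by ${<}\kappa$-directed closed forcing, and Gitik and Shelah \cite{GS} proved an analogue for strong cardinals. Here a degree of strength of $\kappa$ is \emph{weakly indestructible} if it survives every ${<}\kappa$-strategically closed, ${\le}\kappa$-distributive forcing. Several papers ask for indestructibility at many cardinals at once.
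\begin{itemize}
\item Apter and Hamkins \cite{AH} make every degree of supercompactness indestructible while keeping a supercompact cardinal, and do the same for strength. They also show that this is impossible with two supercompact, or two strong, cardinals.
\item Apter and Sargsyan \cite{AS} show that a strong cardinal together with weak indestructibility for all degrees of strength is equiconsistent with a hyperstrong cardinal.
\item Holland \cite{Holland} keeps a proper class of strong cardinals by asking for weak indestructibility only at small degrees.
\end{itemize}
Our subject is the main theorem of the last paper.

\begin{theorem}[Holland]\label{main}
The following are equiconsistent over \ZFC.
\begin{enumerate}
\item The strong cardinals reflecting strongs form a proper class.
\item The strong cardinals form a proper class, and every $(\kappa+2)$-strong cardinal $\kappa$ has weakly indestructible $(\kappa+2)$-strength.
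\item The strong cardinals form a proper class, and every $\lambda$-strong cardinal $\kappa$ has weakly indestructible $\lambda$-strength, provided $\lambda$ is less than the first measurable limit of measurables above $\kappa$.
\end{enumerate}
\end{theorem}

We keep the outline of \cite{AS,Holland}, with the core model in one direction and an iteration in the other. Three changes simplify the proof.
\begin{itemize}
\item Stage $\delta$ minimizes the first ordinal above $\delta$ at which \emph{either} the strength of $\delta$ fails \emph{or} the iteration will act again. Later stages cannot change this ordinal. So we need not track which large cardinals a stage creates or resurrects. This replaces the gap forcing theorem, the auxiliary collapses, and the case analysis in \cite{Holland}.
\item Direct limits are taken only at strong cardinals. No iterand reaches the next strong cardinal, so the iteration factors at every stage, with no chain condition to verify.
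\item Both directions use a single cardinal $\theta$ that is strong on both sides of an embedding, in place of a limit of such cardinals. The tail forcing from $\theta$ is then distributive enough as it stands, and lifting requires no second ultrapower and no auxiliary submodel.
\end{itemize}
The iteration also forces the only instance of \GCH{} that we use, so we need not first force \GCH{} while preserving (1).

Much is borrowed. Destroying as much as possible, by a poset of least rank, is the ``trial by fire'' of \cite{AH}. Lottery sums are used as in Hamkins \cite{Lottery}. Grouping the dense sets of an extender ultrapower by their representing functions, and transferring a generic along the embedding, are standard techniques; see \cite{GS,Cummings}. Section~\ref{core} follows the argument of \cite{Holland}, which builds on \cite{AS}, and differs mainly by the third change above. We assume no lemma from either paper.

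\subsection{Background}

Two models \emph{agree to rank $\alpha$} if they have the same $V_\alpha$.

\begin{definition}
An elementary $j:V\to M$, with $M$ transitive and critical point $\kappa$, is \emph{$\lambda$-strong} if $j(\kappa)>\lambda$ and $V_\lambda\subseteq M$. It is \emph{$\lambda$-srs} if in addition $V$ and $M$ have the same strong cardinals below $\lambda$. We apply the same terms to $\kappa$ when such a $j$ exists. The cardinal $\kappa$ is \emph{strong} if it is $\lambda$-strong for all $\lambda$, and \emph{strong reflecting strongs (srs)} if it is $\lambda$-srs for all $\lambda$.
\end{definition}

It makes no difference to require that $j$ be an extender ultrapower: derive an extender long enough that the factor map fixes $\lambda$ and every element of $V_\lambda$.

A poset is \emph{${<}\delta$-strategically closed} if for each $\zeta<\delta$, in the game where two players build a descending sequence, player I has a strategy to keep the play going through move $\zeta$. Here I opens with the top element and moves at all even stages, including limits. A poset is \emph{${\le}\delta$-distributive} if any $\delta$ dense open sets have dense intersection. Both properties pass to the separative quotient, so we take all posets to be separative. Distributivity then means that no $\delta$-sequence of ordinals is added.

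\begin{definition}
As in \cite{Holland}, a poset is \emph{$\delta$-appropriate} if it is ${<}\delta$-strategically closed and ${\le}\delta$-distributive, and \UWISS{} says that every $(\delta+2)$-strong $\delta$ remains so after any $\delta$-appropriate forcing.
\end{definition}

The \emph{lottery sum} of a set of posets is their disjoint union with a new top element. Its generic chooses one summand and forces with it. The $\delta$-appropriate posets include the ${<}\delta^+$-closed ones, and they are closed under lottery sums, two-step iterations, and restriction below a condition.

The next two lemmas collect textbook facts. For the first, see \cite[\S26]{Kanamori} and \cite{Cummings}.

\begin{lemma}\label{strong}\hfill
\begin{enumerate}
\item If $\gamma$ is inaccessible and $\delta,\rho<\gamma$, then $V_\gamma$ is correct about whether $\delta$ is $\rho$-strong.
\item If $\theta$ is strong, then $V_\theta\prec_{\Sigma_2}V$. In particular, $V_\theta$ is correct about which cardinals below $\theta$ are strong.
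\item A strong or measurable $\theta$ remains so after forcing with a poset in $V_\theta$.
\item Let $j_0:V\to M_0$ be $\eta$-strong with critical point $\kappa<\eta$, where $\eta$ is a successor ordinal or is inaccessible. Then $j_0=k\circ j$, where $j:V\to M$ is $\eta$-strong, $k$ is elementary and fixes all ordinals ${\le}\eta$, ${}^\kappa M\subseteq M$, and
\[
M=\{j(f)(a,\eta): a\in V_\eta,\ \dom f=V_\kappa\times\kappa\}.
\]
\end{enumerate}
\end{lemma}

In (4), $M$ is the collapse of the corresponding hull of $M_0$. It is closed under $\kappa$-sequences because one element of $V_\eta$ can code $\kappa$ others.

\begin{lemma}\label{iterations}
Consider an iteration in which every limit is direct or inverse.
\begin{enumerate}
\item Suppose that the direct limits after stage $\alpha$ are all taken at inaccessibles greater than $|\PP_\alpha|$. Then for $\beta\ge\alpha$, $\PP_\beta$ is equivalent to $\PP_\alpha*\dot\RR_{\alpha,\beta}$, where in $V[G_\alpha]$ the tail $\RR_{\alpha,\beta}$ iterates the remaining iterands with the same kinds of limits \textup{\cite[Lemma 21.8]{Jech}}.
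\item If $\gamma$ is a cardinal, every iterand is forced to be ${<}\gamma$-strategically closed, and all limits of cofinality less than $\gamma$ are inverse, then the iteration is ${<}\gamma$-strategically closed \textup{\cite[\S7]{Cummings}}.
\item If the iteration has length $\Ord$, and for each $\gamma$ some tail is forced to be ${<}\gamma$-strategically closed, then $V[G]=\bigcup_\alpha V[G_\alpha]$ satisfies \ZFC{} \textup{\cite[Lemma 10]{RW}}.
\end{enumerate}
\end{lemma}

We allow $\beta=\Ord$, where a direct limit is taken. To choose strategies along a class iteration one may assume global choice. This is conservative over \ZFC{} and plays no part in defining our forcing.

\section{Reflecting Strongs in the Core Model}\label{core}

We first obtain the consistency of (1) from (2) in Theorem~\ref{main}. Premice have Mitchell--Steel indexing, and $N|\alpha$ is the level of $N$ at $\alpha$. By acceptability, $N|\chi$ has universe $H_\chi^N$ whenever $\chi$ is an uncountable cardinal of $N$. We quote the following from the general theory.

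\begin{lemma}\label{K}
Suppose that no set-generic extension has an inner model with a Woodin cardinal.
\begin{enumerate}
\item \textup{(Jensen--Steel \cite[Theorem 1.1]{JS})} The core model $K$ is a definable proper class premouse satisfying \ZFC. It is the same in all set-generic extensions, and a fixed formula defines $K|\omega_1$ over $J_{\omega_1}(\mathbb R)$.
\item \textup{(Schindler \cite{Schindler})} If $j:V\to M$ is elementary, $M$ is transitive, and ${}^\omega M\subseteq M$, then $K^M$ is the last model of a normal iteration tree on $K$ whose main branch embedding is $j\rest K$.
\item \textup{(\cite[\S\S2--3]{Steel})} Let $\pi:K\to N$ be the main branch embedding of a normal tree, with critical point $\kappa$. Let $E$ be the first extender used on that branch, and $\nu$ its natural length.
\begin{enumerate}
\item The extender sequences of $K$ and $N$ differ at an index ${\le}(\nu^+)^N$.
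\item If $\eta>\kappa$ is a cardinal of $N$ with $(\eta^+)^N\le\nu$, then $\eta<\pi(\kappa)$, and the $(\kappa,\eta)$-extender derived from $\pi$ is $E\rest\eta$ and belongs to $N$.
\end{enumerate}
\end{enumerate}
\end{lemma}

Part (3a) holds because $E$ has index $(\nu^+)^N$, indices increase in a normal tree, and the first extender of the tree is on the sequence of $K$ but not of $N$. Part (3b) combines the initial segment condition, coherence, and the fact that generators are not moved along a branch.

\begin{lemma}\label{restrict}
Assume the hypothesis of Lemma~\ref{K}. Let $j:V\to M$ have critical point $\kappa$, with ${}^\omega M\subseteq M$. Let $\eta>\kappa$ be inaccessible in $K$, let $\mu=(\eta^+)^K$, and suppose $\mathcal P(\mu)\subseteq M$. Then $K$ and $K^M$ agree to rank $\eta$. Moreover, $K$ has an embedding $i:K\to N$ with critical point $\kappa$, $\lambda$-strong for all $\lambda<\eta$, such that $N$ and $K^M$ have the same strong cardinals below $\eta$.
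\end{lemma}

\begin{proof}
Let $g\subseteq\Col(\omega,\mu)$ be $V$-generic. Nice names for reals are coded by subsets of $\mu$, so $V[g]$ and $M[g]$ have the same reals and the same first uncountable ordinal $\chi>\mu$. Lemma~\ref{K}(1) gives $K|\chi=K^M|\chi$. Thus $K$ and $K^M$ have the same $H_\chi$, and they agree to rank $\eta$.

Apply Lemma~\ref{K}(2) and (3) to $j\rest K$. By (3a), $(\nu^+)^{K^M}\ge\chi>\mu=(\eta^+)^{K^M}$, so $\nu\ge\mu$. By (3b), $j(\kappa)>\eta$ and the $(\kappa,\eta)$-extender $F$ derived from $j\rest K$ lies in $K^M$. It has hereditary size $\eta<\chi$ there, so $F\in K$.

Let $i:K\to N=\Ult(K,F)$. The factor map $N\to K^M$ is elementary and fixes every ordinal below $\eta$. So $i(\kappa)\ge\eta$, and $N$ and $K^M$ have the same strong cardinals below $\eta$. As $\eta$ is inaccessible in $K^M$, they also agree to rank $\eta$.
\end{proof}

\begin{theorem}\label{lower}
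If \ZFC{} is consistent with \UWISS{} and a proper class of strong cardinals, then it is consistent with a proper class of srs cardinals.
\end{theorem}

\begin{proof}
Work in a model of the hypothesis. Suppose first that $\delta$ is Woodin in an inner model of a set-generic extension, and work in that inner model. Let $A$ be the set of strong cardinals of $V_\delta$. By \cite[Theorem 26.14]{Kanamori}, unboundedly many $\kappa<\delta$ have, for each $\lambda<\delta$, an extender in $V_\delta$ whose embedding $j$ is $\lambda$-strong with $j(A)\cap\lambda=A\cap\lambda$. These $\kappa$ are srs in $V_\delta$. Consistency statements are arithmetical, so we are done in this case. We may therefore assume the hypothesis of Lemma~\ref{K}.

\begin{claim}
Every $(\delta+2)$-strong cardinal $\delta$ is strong in $K$.
\end{claim}

Let $\eta>\delta$ be any inaccessible, and force with $\Col(\delta^+,\eta^+)$. This does not change $K$. By \UWISS{} and Lemma~\ref{strong}(4), the extension has a $(\delta+2)$-strong embedding with critical point $\delta$ and countably closed target. Every subset of $(\eta^+)^K$ is now coded by a subset of $\mathcal P(\delta)$, and so lies in the target. By Lemma~\ref{restrict} in the extension, $\delta$ is $\lambda$-strong in $K$ for all $\lambda<\eta$. This proves the claim.

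Now let $\kappa<\theta$ be strong. Take $j:V\to M$ with critical point $\kappa$ and ${}^\omega M\subseteq M$, such that $V$ and $M$ agree beyond an inaccessible above $\theta$. Then $\theta$ is $(\theta+2)$-strong in both $V$ and $M$. The claim holds in $M$ by elementarity, so $\theta$ is strong in both $K$ and $K^M$.

Apply Lemma~\ref{restrict} with $\eta=\theta$. The models $K$ and $K^M$ agree to rank $\theta$, so by Lemma~\ref{strong}(2) they have the same strong cardinals below $\theta$. The embedding $i$ is therefore $\lambda$-srs in $K$ for all $\lambda<\theta$. Since $\theta$ can be arbitrarily large, every strong cardinal is srs in $K$.
\end{proof}

\section{The Forcing Direction}

We begin with the ordinal that is to be minimized.

\begin{definition}
A \emph{checkpoint} is a limit of measurable limits of measurables. It need not be regular. For a cardinal $\delta$, let
\[
s(\delta)=\text{the least }\rho>\delta\text{ such that $\rho$ is a checkpoint or $\delta$ is not $\rho$-strong.}
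\]
A poset \emph{attains $\sigma$ at $\delta$} if it is $\delta$-appropriate and forces $s(\delta)=\sigma$, with $s$ computed in the extension. We call $\delta$ \emph{settled} if no poset attains an ordinal less than $s(\delta)$ at $\delta$.
\end{definition}

All the models in this section have a proper class of checkpoints, a property preserved by set forcing. So $s(\delta)$ is always defined. The checkpoints form a closed class, and each checkpoint $\gamma$ is a limit of inaccessibles, so $|V_\gamma|=\gamma$. Whether $\gamma$ is a checkpoint depends only on $V_\gamma$.

Attainment is local in the following sense.
\begin{equation}\label{local}\tag{$*$}
\parbox{0.82\linewidth}{If $\gamma$ is inaccessible and $\QQ,\delta,\sigma\in V_\gamma$, then $V_\gamma$ is correct about whether $\QQ$ attains $\sigma$ at $\delta$.}
\end{equation}
Indeed, $V_\gamma$ contains all the relevant strategies and sequences of dense sets. After forcing with $\QQ$, we have $V_\gamma[g]=V[g]_\gamma$, and Lemma~\ref{strong}(1) applies there.

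\begin{lemma}\label{enough}
Every $(\delta+2)$-strong $\delta$ is a checkpoint and a limit of checkpoints. If all checkpoints are settled, then every $\rho$-strong $\delta$ has weakly indestructible $\rho$-strength, provided $\rho$ is less than the first checkpoint above $\delta$.
\end{lemma}

\begin{proof}
The target of a $(\delta+2)$-strong embedding contains a measure on $\delta$. Reflecting once, $\delta$ is a limit of measurables. Reflecting again, it is a checkpoint. Being regular, it is also a limit of checkpoints.

For $\rho\le\delta+1$, $\rho$-strength is measurability, which ${\le}\delta$-distributive forcing preserves. For larger $\rho$ as in the statement, $\delta$ is a checkpoint and $\rho<s(\delta)$. Suppose a condition in a $\delta$-appropriate poset forces that $\delta$ is not $\rho$-strong. Below a stronger condition deciding $s(\delta)$, the poset attains an ordinal ${\le}\rho$. So $\delta$ is not settled.
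\end{proof}

Given $\delta$, let $\sigma$ be the least ordinal attained at $\delta$ by any poset. It exists because the trivial poset attains $s(\delta)$. Let $\LL_\delta$ be the lottery sum of the posets of least rank that attain $\sigma$ at $\delta$.

\begin{lemma}\label{step}
The poset $\LL_\delta$ is $\delta$-appropriate and forces that $\delta$ is settled. If $\theta>\delta$ is strong, then $V_\theta$ computes $\LL_\delta$ correctly.
\end{lemma}

\begin{proof}
Like its summands, $\LL_\delta$ attains $\sigma$. If some $p$ forced that $\dot\QQ$ attains $\sigma'<\sigma$, then $(\LL_\delta\rest p)*\dot\QQ$ would attain $\sigma'$, contrary to minimality.

A strong $\theta$ is a limit of checkpoints, so $\sigma\le s(\delta)<\theta$. By \eqref{local}, ``some poset attains $\sigma$ at $\delta$'' is $\Sigma_2$, so it has a witness in $V_\theta$. By \eqref{local} again, $V_\theta$ finds the same least ordinal, the same least rank, and the same summands.
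\end{proof}

\subsection{Forcing UWISS}

From now on, assume that $V$ has a proper class of strong cardinals.

\begin{definition}[The Preparation]
Let $\PP$ be the iteration of length $\Ord$ with direct limits at the strong cardinals of $V$ and inverse limits at all other limit ordinals. If $\delta$ is a checkpoint in $V[G_\delta]$, then stage $\delta$ forces with
\[
\Add(\delta^+,1)*\dot\LL_\delta,
\]
where $\LL_\delta$ is computed after adding the Cohen set. All other stages are trivial.
\end{definition}

The definition involves no choices or parameters. To be specific, we name an iterand by the union of its names of least rank, and a coordinate of a condition must have least rank among the names forced equal to it. We omit trivial coordinates, so direct limits are unions. Fix a $V$-generic $G\subseteq\PP$.

\begin{lemma}\label{agree}
If $\theta$ is strong, then $\PP_\alpha\in V_\theta$ for all $\alpha<\theta$, and $\PP_\theta$ is the preparation as defined in $V_\theta$.
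\end{lemma}

\begin{proof}
We show by induction on $\alpha<\theta$ that $V$ and $V_\theta$ define the same $\PP_\alpha$. At a limit they take the same kind of limit, by Lemma~\ref{strong}(2). At stage $\delta$ their extensions agree on whether $\delta$ is a checkpoint. If it is, then $\theta$ is still strong after $\PP_\delta*\Add(\delta^+,1)\in V_\theta$, and the rank $\theta$ segment of that extension is the corresponding extension of $V_\theta$. The two compute the same $\LL_\delta$ by Lemma~\ref{step}.
\end{proof}

In particular, every direct limit after stage $\alpha$ is taken at an inaccessible greater than $|\PP_\alpha|$. So Lemma~\ref{iterations}(1) applies at every $\alpha$.

\begin{lemma}\label{tail}
In $V[G_\alpha]$, let $\gamma$ be the least checkpoint ${\ge}\alpha$. Then every tail $\RR_{\alpha,\beta}$ is $\gamma$-appropriate. Hence $V[G_\alpha]$ and $V[G]$ agree to rank $\gamma$, and $\gamma$ is a checkpoint in $V[G]$.
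\end{lemma}

\begin{proof}
By induction, the stages in $[\alpha,\gamma)$ are trivial, so assume $\beta>\gamma$. The remaining iterands are ${<}\gamma$-strategically closed. The direct limits after $\gamma$ are taken at cardinals that are still inaccessible in $V[G_\alpha]$. Thus $\RR_{\alpha,\beta}$ is ${<}\gamma$-strategically closed by Lemma~\ref{iterations}(2).

The same argument in $V[G_{\gamma+1}]$ shows that $\RR_{\gamma+1,\beta}$ is ${<}\gamma'$-strategically closed for a checkpoint $\gamma'>\gamma$. So neither it nor stage $\gamma$ adds a $\gamma$-sequence of ordinals. The last assertion follows because $|V_\gamma|=\gamma$ holds in $V[G_\alpha]$.
\end{proof}

By Lemma~\ref{iterations}(3), $V[G]$ satisfies \ZFC. It has a proper class of checkpoints, and so of inaccessibles. For every $\alpha$, it agrees with $V[G_\alpha]$ to rank $\alpha$.

\begin{theorem}\label{settled}
In $V[G]$, every checkpoint is settled.
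\end{theorem}

\begin{proof}
Let $\delta$ be a checkpoint in $V[G]$. It is one in $V[G_\delta]$, so it is settled in $W=V[G_{\delta+1}]$. By Lemma~\ref{tail}, $W$ and $V[G]$ have the same first checkpoint above $\delta$ and agree to that rank. They therefore compute the same value $\sigma$ for $s(\delta)$.

Suppose that in $V[G]$ some $\QQ$ attains $\sigma'<\sigma$ at $\delta$. Choose $\beta$ inaccessible in $V[G]$, above $\sigma$ and the rank of $\QQ$. By \eqref{local}, $\QQ$ attains $\sigma'$ in $V[G_\beta]$ as well. Let $r\in\RR_{\delta+1,\beta}$ force this over $W$. Then $(\RR_{\delta+1,\beta}\rest r)*\dot\QQ$ attains $\sigma'$ at $\delta$ in $W$, a contradiction.
\end{proof}

\subsection{Keeping a proper class of strongs}

\begin{theorem}\label{lift}
If $\kappa$ is srs in $V$, then $\kappa$ is strong in $V[G]$.
\end{theorem}

\begin{proof}
Let $\theta>\kappa$ be strong in $V$. We show that $\kappa$ is $\theta$-strong in $V[G_\theta]$. This suffices by Lemma~\ref{strong}(1), since $V[G_\theta]$ and $V[G]$ agree to rank $\theta$, and $\theta$ may be taken above any given inaccessible of $V[G]$. Below, $V_\kappa$ and $V_\theta$ are those of the ground model.

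Apply Lemma~\ref{strong}(4), with $\eta=\theta$, to a $(\theta+1)$-srs embedding. We get a $\theta$-strong $j:V\to M$ with critical point $\kappa$ such that $\theta$ is strong in $M$, ${}^\kappa M\subseteq M$, and
\begin{equation}\label{seeds}\tag{$**$}
M=\{j(f)(a,\theta):a\in V_\theta,\ \dom f=V_\kappa\times\kappa\}.
\end{equation}
By Lemma~\ref{agree} in $V$ and in $M$, the two models have the same $\PP_\theta$. So we may write $j(\PP_\kappa)=\PP_\theta*\dot\RR$, and $\RR$ is $\theta$-appropriate in $M[G_\theta]$ by Lemma~\ref{tail} in $M$. Since $\PP_\kappa\subseteq V_\kappa$ and $\RR_{\kappa,\theta}$ is ${\le}\kappa$-distributive, $V$ and $V[G_\theta]$ have the same $\kappa^+$.

\begin{claim}
In $V[G_\theta]$, the model $M[G_\theta]$ is closed under $\kappa$-sequences, and $(2^\kappa)^V$ has size $\kappa^+$.
\end{claim}

For closure it is enough to consider $\kappa$-sequences of ordinals. Such a sequence lies in $V[G_\kappa]$, so it has a $\PP_\kappa$-name consisting of at most $\kappa$ elements of $M$. That name belongs to $M$.

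For each $\alpha<\kappa$, the cardinal $\kappa$ is strong in $V[G_\alpha]$, so the least checkpoint ${\ge}\alpha$ there is below $\kappa$. It remains a checkpoint in $V[G]$. Hence $\kappa$ is a checkpoint in $V[G]$, and so in $V[G_\kappa]$. Stage $\kappa$ therefore begins with $\Add(\kappa^+,1)$, which adds a surjection from $\kappa^+$ onto $\mathcal P(\kappa)^V$. This proves the claim.

\medskip
\emph{Building a generic for $\RR$.} Let $\mathcal F$ be the set of functions in $V$ from $V_\kappa\times\kappa$ to the dense open subsets of $\PP_\kappa$. By \eqref{seeds}, every dense open subset of $j(\PP_\kappa)$ in $M$ is $j(f)(a,\theta)$ for some $f\in\mathcal F$ and $a\in V_\theta$. For $f\in\mathcal F$, put
\[
D_f=\bigcap_{a\in V_\theta}\bigl\{\dot r^{G_\theta}:(p,\dot r)\in j(f)(a,\theta)\text{ for some }p\in G_\theta\bigr\}.
\]
In $M[G_\theta]$ this is an intersection of $\theta$ dense open subsets of $\RR$, so it is dense. By the claim, we can list $\mathcal F$ in $V[G_\theta]$ as $\langle f_\xi:\xi<\kappa^+\rangle$.

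As $\kappa^+<\theta$, the model $M[G_\theta]$ has a winning strategy for player I in the game of length $\kappa^+$ on $\RR$. Play this game in $V[G_\theta]$, with I following the strategy and II entering $D_{f_\xi}$ on her $\xi$th move. By the claim, every proper initial segment of the play lies in $M[G_\theta]$, so the strategy always applies. The play generates a filter $H\in V[G_\theta]$ meeting every $D_f$. Thus $G_\theta*H$ is $j(\PP_\kappa)$-generic over $M$.

\medskip
\emph{Lifting $j$.} Since $j$ fixes each condition in $\PP_\kappa$, it lifts to
\[
j:V[G_\kappa]\to M[G_\theta*H].
\]
Evaluating names shows that \eqref{seeds} holds for the new target, with $f\in V[G_\kappa]$. Write $G_\theta=G_\kappa*g$. We check that the filter $h$ generated by $j[g]$ is $j(\RR_{\kappa,\theta})$-generic over $M[G_\theta*H]$. A dense open set $D$ in that model is $j(f)(a,\theta)$ for some $f\in V[G_\kappa]$ whose values are dense open in $\RR_{\kappa,\theta}$. There are at most $\kappa$ values, so by distributivity some $r\in g$ lies in all of them. Then $j(r)\in D$.

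So, working in $V[G_\theta]$, we can lift again to $j:V[G_\theta]\to M[G_\theta*H*h]$. A set of rank less than $\theta$ in $V[G_\theta]$ lies in some $V[G_\alpha]$ with $\alpha<\theta$, by Lemma~\ref{tail}. It therefore has a name in $V_\theta\subseteq M$ and belongs to $M[G_\theta]$. Hence the lifted embedding is $\theta$-strong.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose (1) holds in $V$. Then $V[G]$ has a proper class of strong cardinals by Theorem~\ref{lift}. The first checkpoint above a cardinal exceeds the first measurable limit of measurables above it, so Theorem~\ref{settled} and Lemma~\ref{enough} give (3) in $V[G]$. Statement (3) implies (2), and Theorem~\ref{lower} derives the consistency of (1) from that of (2).
\end{proof}

\section{Side Results}

Each direction gives slightly more than was asked, as it does in \cite{Holland}. Theorem~\ref{lower} uses \UWISS{} only for collapses, and Lemma~\ref{enough} covers all degrees below the next checkpoint. So we also have the following.

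\begin{corollary}
Together with a proper class of strong cardinals, each of the following is equiconsistent with the statements of Theorem~\ref{main}.
\begin{enumerate}
\item Every $(\delta+2)$-strong $\delta$ remains so after forcing with any $\Col(\delta^+,\eta)$.
\item For every $\delta$, each degree of strength of $\delta$ below the next checkpoint is weakly indestructible.
\end{enumerate}
\end{corollary}

The proof of Theorem~\ref{settled} depends on the fact that forcing at a checkpoint leaves it a checkpoint. Forcing at $\gamma$ may destroy $(\gamma+2)$-strength, so the argument does not answer the following question from \cite{Holland}.

\begin{question}[Holland]
Can there be two strong cardinals while, for every $\delta$, all degrees of strength of $\delta$ below the least $(\gamma+2)$-strong $\gamma>\delta$ are weakly indestructible?
\end{question}

\end{document}
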